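\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\VN}{\mathbb{V}^{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Boltzmann equation in non-convex cylinders]{A short proof of decay for the Boltzmann equation with specular reflection in non-convex cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

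\begin{abstract}
Kim and Lee established global well-posedness and exponential relaxation for the hard-sphere Boltzmann equation near equilibrium, in a specularly reflecting periodic cylinder with an analytic non-convex cross section. We give a short proof which needs only a $C^2$ boundary. A planar billiard trajectory defines a Poincar\'e section of the billiard flow, and so the $L^2$--$L^\infty$ estimate follows from the invariance of the Liouville measure. We do not count bounces, classify grazing trajectories, or compute the Jacobian of a reflected trajectory. The same estimate provides the compactness needed for decay, so that no separate $L^2$ coercivity theory is required. We also take into account the conserved axial momentum, which is missing from the original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The density $F(t,x,v)$ of a dilute gas of hard spheres in a container $U$ obeys \textit{the Boltzmann equation}
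\begin{equation}\label{Boltzmann}
\p_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0,
\end{equation}
where
\[
Q(F_1,F_2)=\int_{\R^3}\int_{\Sp^2}|(v-u)\cdot\omega|\,\big[F_1(u')F_2(v')-F_1(u)F_2(v)\big]\dd\omega\dd u,
\]
with $u'=u+((v-u)\cdot\omega)\omega$ and $v'=v-((v-u)\cdot\omega)\omega$. A perfectly reflecting wall with outward unit normal $\n$ is modelled by \textit{the specular boundary condition}
\begin{equation}\label{specular}
F(t,x,v)=F\big(t,x,v-2(\n(x)\cdot v)\n(x)\big),\qquad x\in\p U.
\end{equation}
Our subject is the stability of the Maxwellian $\mu=e^{-|v|^2/2}$.

For convex domains, stability was announced by Shizuta and Asano \cite{SA}. Guo \cite{Guo} proved it for analytic strictly convex domains by his $L^2$--$L^\infty$ method, and Kim and Lee \cite{KLconvex} removed the analyticity. The first non-convex result is the theorem of Kim and Lee \cite{KL} on periodic cylinders with analytic cross section, which we reprove here. Ko, Kim and Lee \cite{KKL} later treated solid tori generated by an analytic convex curve. Both \cite{KL} and \cite{KKL} rest on a detailed study of singular billiard trajectories. The recent results of Medina \cite{Medina} allow general $C^2$ domains, but require a diffuse component in the boundary condition. We know of no other proof of the theorem of \cite{KL}.

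\begin{definition}\label{domain}
A \textit{periodic cylinder} is a set $U=\{x:\ \underline x=(x_1,x_3)\in\Omega,\ x_2\in\T\}$, where $\T=\R/H\mathbb Z$ and $\Omega\subset\R^2$ is bounded, open and connected, with $C^2$ boundary.
\end{definition}

This includes the cross sections of \cite{KL}, which are bounded by finitely many disjoint analytic curves.

Let $\cB$ be the space of vector fields $b(x)=m+\varpi\times x$, with $m\in\R^3$ and $\varpi\in\R e_2$, such that $b\cdot\n=0$ on $\p U$. Since $\n$ takes every direction orthogonal to $e_2$, the constant fields in $\cB$ are exactly the multiples of $e_2$. Hence $\cB$ is spanned either by $e_2$ alone, or by $e_2$ and one rotation $(x-x_0)\times e_2$. In the second case $U$ is called \textit{axis-symmetric}. The conserved quantities are
\begin{equation}\label{conserved}
\iint_{U\times\R^3}F,\qquad \iint_{U\times\R^3}\frac{|v|^2}{2}F,\qquad \iint_{U\times\R^3}b(x)\cdot v\,F\quad(b\in\cB).
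\end{equation}
These are the mass, the energy, the axial momentum and, in the axis-symmetric case, the angular momentum.

Solutions are understood in the usual mild sense, with $\|wf(t)\|_\infty$ bounded on bounded time intervals (Definition~\ref{solution}).

\begin{theorem}\label{main}
Let $U$ be a periodic cylinder and $w(v)=(1+|v|)^\beta$ with $\beta>\frac52$. There exist $\delta,\lambda,C>0$ such that, whenever
\[
F_0=\mu+\sqrt\mu f_0\ge0\qquad\text{and}\qquad\|wf_0\|_\infty<\delta,
\]
the problem \eqref{Boltzmann}--\eqref{specular} has a unique global solution $F=\mu+\sqrt\mu f$. This solution is nonnegative and conserves \eqref{conserved}. If the quantities \eqref{conserved} have the same values for $F_0$ as for $\mu$, then
\begin{equation}\label{decay}
\sup_{t\ge0}e^{\lambda t}\|wf(t)\|_\infty\le C\|wf_0\|_\infty .
\end{equation}
In general there is a stationary Maxwellian $\mu+\sqrt\mu f_\infty$, with the same conserved quantities as $F_0$, such that \eqref{decay} holds with $f(t)-f_\infty$ in place of $f(t)$.
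\end{theorem}

\begin{remark}
Theorem 1 of \cite{KL}, as stated in the arXiv version, normalizes the mass, the energy and the angular momentum, but not the axial momentum $\iint v_2F_0$. This quantity is conserved, so \eqref{decay} cannot hold unless it vanishes. The Appendix gives an explicit example. Theorem~\ref{main} yields existence, uniqueness, positivity and the conservation laws for all data admitted in \cite{KL}. It yields \eqref{decay} for all such data with $\iint v_2F_0=0$, that is, in every case in which \eqref{decay} is true. As in \cite{KL}, the rate $\lambda$ is not explicit.
\end{remark}

In terms of $f$, equation \eqref{Boltzmann} reads
\begin{equation}\label{perturbed}
\p_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),
\end{equation}
where $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$ and $Lf=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu)$. Let $S(t)$ be the solution operator of the linearized equation. The proof has two main steps.

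\subsection{A trajectory as a Poincar\'e section}
Following Vidav \cite{Vidav} and Guo \cite{Guo}, we iterate Duhamel's formula. This produces an average of $|f|$ over trajectories which branch off a given trajectory $\gamma$, and the average has to be controlled by an $L^2$ norm. In \cite{KL} the branching point is frozen, and the new velocity is exchanged for the final position. That change of variables requires a uniform bound on the number of bounces, a description of the grazing and sticky grazing sets, and a lower bound for a Jacobian. As stressed in \cite[Section 1.2]{KKL}, non-degeneracy at almost every branching point of the domain would not be enough.

We keep the integration along $\gamma$. In the plane, the arclength $\sigma$ on $\gamma$, the new direction $\theta$ and the length $\ell$ travelled afterwards are three parameters, and the phase space $\Omega\times\Sp^1$ has dimension three. In these parameters the Liouville measure is $|\dot\gamma(\sigma)\cdot\theta^\perp|\dd\sigma\dd\theta\dd\ell$, whatever reflections take place. This is the classical flux formula of integral geometry \cite{Santalo}. It only remains to bound the multiplicity of the parametrization, for which two elementary lemmas suffice. As in \cite{KL}, the speed and the axial velocity are treated separately. The outcome is that, for some $T>0$,
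\begin{equation}\label{DFintro}
\|wS(T)f\|_\infty\le\tfrac12\|wf\|_\infty+C\|f\|_2 .
\end{equation}
The dimension count is specific to planar cross sections, and we make no claim about general three-dimensional domains.

\subsection{Compactness from the $L^2$--$L^\infty$ estimate}
In \cite{Guo,KL}, decay in $L^2$ comes from a separate coercivity estimate, whose proof uses velocity averaging and an analysis near the boundary. We show instead that \eqref{DFintro} already makes $S(t)$ asymptotically compact in $L^2$. The only tool is Mazur's lemma. This is a form of the Dunford--Pettis principle behind the quasi-compactness criteria of Wu \cite{Wu} and Hennion \cite{Hennion}. Decay then follows, as in LaSalle's invariance principle, once we identify the solutions which do not dissipate. For this we use the macroscopic equations, as in \cite{Guo,KL}.

Apart from textbook analysis, we quote only the classical properties of the collision operator listed in Section~\ref{sec:collision}. None of them involves the domain.

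\section{Trajectories and notations}

We write $\|f\|:=\|wf\|_{L^\infty(U\times\R^3)}$ and $\cX:=\{f:\|f\|<\infty\}$. The norm and scalar product of $L^2(U\times\R^3)$ are $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$. Constants may depend on $U$ and $\beta$.

\subsection{The collision operator}\label{sec:collision}
Since $\mu(u')\mu(v')=\mu(u)\mu(v)$, we have $\Gamma(f,g)=\Gamma_+(f,g)-\nu[f]\,g$, where
\[
\Gamma_+(f,g)=\iint|(v-u)\cdot\omega|\sqrt{\mu(u)}f(u')g(v')\dd\omega\dd u,\qquad
\nu[f]=\iint|(v-u)\cdot\omega|\sqrt{\mu(u)}f(u)\dd\omega\dd u .
\]
Set $\nu:=\nu[\sqrt\mu]$ and $K:=\nu-L$. The following facts are standard; see \cite[Chapters 3 and 7]{CIP}, and \cite[Lemma 3]{Guo} for the weighted bound.
\begin{itemize}
\item[(a)] The function $\nu$ is radial, and $\nu_0(1+|v|)\le\nu(v)\le C(1+|v|)$ for some $\nu_0>0$.
\item[(b)] The operator $L$ is symmetric and nonnegative on $\{f:\nu f\in L^2(\R^3)\}$. Its kernel is spanned by $\sqrt\mu$, $v_i\sqrt\mu$ and $|v|^2\sqrt\mu$. If $wf$ is bounded, then $\Gamma(f,f)$ is orthogonal to this kernel.
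\item[(c)] We have $Kf(v)=\int\kk(v,u)f(u)\dd u$, where, for any exponent $\beta\ge0$,
\begin{equation}\label{Grad}
|\kk(v,u)|\le C\big(|v-u|+|v-u|^{-1}\big)e^{-|v-u|^2/8},\qquad
\int_{\R^3}|\kk(v,u)|\frac{w(v)}{w(u)}\dd u\le\frac{C}{1+|v|}.
\end{equation}
\end{itemize}
The next bound is also of a familiar type. We include the proof in order to have the exact range of exponents.

\begin{lemma}\label{gain}
For any exponent $\beta>2$ we have $\|\Gamma_+(f,g)\|+\|\nu^{-1}\Gamma(f,g)\|\le C\|f\|\|g\|$.
\end{lemma}

\begin{proof}
Clearly $|\nu[f]|\le C\nu\|f\|$, so only $\Gamma_+$ needs attention. From $|v|^2\le|u'|^2+|v'|^2$ we get
\[
w(v)|f(u')g(v')|\le C\|f\|\|g\|\big(w(u')^{-1}+w(v')^{-1}\big).
\]
Both $u'$ and $v'$ lie on the sphere $\Sigma$ with diameter $[u,v]$. In polar coordinates about $v-u$, the maps $\omega\mapsto u'$ and $\omega\mapsto v'$ double the polar angle. Each therefore sends $|(v-u)\cdot\omega|\dd\omega$ to $2|v-u|^{-1}\dd A$, where $\dd A$ is the area on $\Sigma$. A sphere meets a ball of radius $r$ in area at most $4\pi r^2$, so that $\int_\Sigma w^{-1}\dd A\le C\sum_{j\ge0}2^{(2-\beta)j}\le C$. Finally, $\int|v-u|^{-1}\sqrt{\mu(u)}\dd u$ is bounded in $v$.
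\end{proof}

\subsection{The billiard flow}
A phase $(y,\theta)\in\Omega\times\Sp^1$ is \textit{regular} if its unit-speed billiard trajectory exists for all $\ell\in\R$, meets $\p\Omega$ only transversally, and does so finitely often on bounded intervals. We then denote the phase at time $\ell$ by $\phi_\ell(y,\theta)$ and the position by $Y_\ell(y,\theta)$. The rotation of $\theta$ by $\pi/2$ is $\theta^\perp$. The following lemma is classical \cite[Chapter 6]{CFS}, and we recall its proof.

\begin{lemma}\label{Liouville}
Almost every phase is regular, and $\phi_\ell$ preserves $\dd y\dd\theta$.
\end{lemma}

\begin{proof}
On the set of $(q,\theta)\in\p\Omega\times\Sp^1$ with $\n(q)\cdot\theta<0$, consider the finite measure $\dd\mathfrak m=|\n(q)\cdot\theta|\dd q\dd\theta$. Locally it equals $\dd p\dd\theta$, where $p=q\cdot\theta^\perp$. By Sard's theorem for $q\mapsto q\cdot\theta^\perp$, the lines which are tangent to $\p\Omega$ form a null set for $\dd p\dd\theta$. Hence the map from one bounce to the next, and its inverse, are defined almost everywhere. This map preserves $\mathfrak m$, because free flight fixes $(p,\theta)$ and reflection preserves $|\n\cdot\theta|\dd q\dd\theta$. By Poincar\'e recurrence, almost every orbit returns infinitely often, in both time directions, to one of the sets $\{\text{chord length}>1/j\}$. Its length is therefore infinite in both directions. In the coordinates $y=q+\ell\theta$ we have $\dd y\dd\theta=\dd\ell\dd\mathfrak m$, and $\phi_\ell$ is the suspension flow of the bounce map, which preserves this measure.
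\end{proof}

We call $(x,v)\in U\times\R^3$ regular if $\underline v=(v_1,v_3)\neq0$ and $(\underline x,\underline v/|\underline v|)$ is regular. Its trajectory $\Phi_t(x,v)=(X_t(x,v),V_t(x,v))$ is determined by
\begin{equation}\label{flow}
\underline X_t=Y_{t|\underline v|}\big(\underline x,\underline v/|\underline v|\big),\qquad (X_t)_2=x_2+tv_2 .
\end{equation}
By Lemma~\ref{Liouville}, $\Phi_t$ preserves $\dd x\dd v$. It also preserves $|v|$, and hence $w$, $\nu$ and $\mu$.

We work with Borel representatives, extended by zero to the boundary. \textit{A function evaluated along the trajectory of a non-regular phase is understood to be zero.} By the invariance of the measure and Fubini's theorem, the choice of representatives affects the operators below only on null sets.

\begin{definition}\label{solution}
Let $\|f(t)\|$ and $\|\nu^{-1}h(t)\|$ be bounded on bounded time intervals. We say that $f$ solves $\p_tf+v\cdot\nabla_xf=h$, with specular reflection and datum $f_0$, if for every $t\ge0$
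\begin{equation}\label{mild}
f(t)\circ\Phi_t=f_0+\int_0^th(s)\circ\Phi_s\dd s\qquad\text{a.e. in }U\times\R^3 .
\end{equation}
\end{definition}

All equations below are meant in this sense. They are ordinary differential equations along almost every trajectory, so integrating factors may be used. They also hold in the sense of distributions in the interior. Define
\[
\cN:=\big\{(a+b(x)\cdot v+c|v|^2)\sqrt\mu:\ a,c\in\R,\ b\in\cB\big\},\qquad\cX_0:=\{f\in\cX:\ f\perp\cN\}.
\]
Every $\chi\in\cN$ satisfies $\chi\circ\Phi_t=\chi$. Indeed, $b(X_t)\cdot V_t$ is constant during free flight, and it does not jump at a bounce because $b\cdot\n=0$.

Since $\beta>\frac52$, we have $\nu/w\in L^2(\R^3)$. Thus \eqref{mild} says that $t\mapsto f(t)\circ\Phi_t$ is absolutely continuous in $L^2$, and therefore
\begin{equation}\label{energy}
\|f(t)\|_2^2=\|f_0\|_2^2+2\int_0^t\langle h,f\rangle\dd s,\qquad
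\langle f(t),\chi\rangle=\langle f_0,\chi\rangle+\int_0^t\langle h,\chi\rangle\dd s\quad(\chi\in\cN).
\end{equation}

Put $G(t)f:=e^{-\nu t}f\circ\Phi_{-t}$. The linear equation
\begin{equation}\label{linear}
\p_tf+v\cdot\nabla_xf+Lf=h
\end{equation}
is equivalent to $f(t)=G(t)f_0+\int_0^tG(s)(Kf+h)(t-s)\dd s$. The operator $K$ is bounded on $\cX$, and $\int_0^\infty\nu e^{-\nu s}\dd s=1$. Picard iteration therefore gives a unique solution, which satisfies
\begin{equation}\label{growth}
\|f(t)\|\le e^{Ct}\Big(\|f_0\|+\sup_{s\le t}\|\nu^{-1}h(s)\|\Big).
\end{equation}
For $h=0$ we write $f(t)=S(t)f_0$. By \eqref{energy} and (b), the semigroup $S(t)$ preserves $\cX_0$ and does not increase the $L^2$ norm.

\section{$L^\infty$ estimate}

\subsection{Total turning and short chords}
As $\p\Omega$ is $C^2$, we can extend $\n$ to a field on $\R^2$ with $|\n|\le1$ and with Lipschitz constant at most $\Lambda$, for some $\Lambda\ge1$. A trajectory of given length may have arbitrarily many bounces, but a momentum balance bounds its total change of direction.

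\begin{lemma}\label{turning}
Let $\gamma:[0,R]\to\overline\Omega$ be a regular unit-speed trajectory. Then the total variation of $\dot\gamma$ is at most $2+\Lambda R$.
\end{lemma}

\begin{proof}
The function $\n(\gamma)\cdot\dot\gamma$ takes values in $[-1,1]$ and is $\Lambda$-Lipschitz between bounces. At a bounce it decreases by $2|\n\cdot\dot\gamma|$, which is the size of the jump of $\dot\gamma$. Hence these jumps add up to at most $2+\Lambda R$.
\end{proof}

\begin{lemma}\label{chords}
Let $y\in\Omega$ and $0<\eta\le1/(2\Lambda)$. The set of $\theta\in\Sp^1$ for which both segments $[y,y+\eta\theta]$ and $[y,y-\eta\theta]$ meet $\p\Omega$ has measure at most $4\pi\Lambda\eta$.
\end{lemma}

\begin{proof}
For such a $\theta$, let $q_\pm$ be the first boundary points on the two segments. Then $\n(q_-)\cdot\theta\le0\le\n(q_+)\cdot\theta$ and $|\n(q_\pm)-\n(y)|\le\Lambda\eta$. It follows that $|\n(y)|\ge\frac12$ and $|\n(y)\cdot\theta|\le\Lambda\eta$. This confines $\theta$ to a set of measure at most $4\arcsin(2\Lambda\eta)\le4\pi\Lambda\eta$.
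\end{proof}

\subsection{Averaging along a trajectory}
The next proposition takes the place of the whole analysis of singular trajectories. Its constant does not depend on $\gamma$.

\begin{proposition}\label{planar}
Let $\gamma:[0,R]\to\overline\Omega$ be a regular unit-speed trajectory, and let $\psi\ge0$ be a bounded Borel function on $\Omega$. For $0<\eta\le1/(2\Lambda)$,
\begin{equation}\label{planarest}
\int_0^R\!\int_{\Sp^1}\!\int_0^R\psi\big(Y_\ell(\gamma(\sigma),\theta)\big)\dd\ell\dd\theta\dd\sigma
\le C_R\Big(\eta\sup\psi+\eta^{-3}\|\psi\|_{L^1(\Omega)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1. Straight lines.} Let $A$ be the set of $(\sigma,\theta)\in(0,R)\times\Sp^1$ with $\gamma(\sigma)\in\Omega$ and $|\dot\gamma(\sigma)\cdot\theta^\perp|\ge\eta$. We claim that for every Borel function $g\ge0$ on $\R^2\times\Sp^1$,
\begin{equation}\label{lines}
\iint_A\int_\R g(\gamma(\sigma)+\ell\theta,\theta)\dd\ell\dd\sigma\dd\theta\le C_R\,\eta^{-2}\iint g\dd y\dd\theta .
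\end{equation}
Fix $\theta$ and put $p(\sigma)=\gamma(\sigma)\cdot\theta^\perp$. On the set where $(\sigma,\theta)\in A$, the map $(\sigma,\ell)\mapsto\gamma(\sigma)+\ell\theta$ is piecewise affine, with Jacobian $|\dot p(\sigma)|\ge\eta$. Suppose that a point has $j$ preimages, with parameters $\sigma_1<\dots<\sigma_j$. Then $p(\sigma_1)=\dots=p(\sigma_j)$, so $\dot p$ has mean zero on each interval $(\sigma_i,\sigma_{i+1})$. Since $|\dot p(\sigma_i)|\ge\eta$, the variation of $\dot p$ on this interval is at least $\eta$. Lemma~\ref{turning} gives $j\le1+(2+\Lambda R)/\eta$. Changing variables and integrating in $\theta$, we obtain \eqref{lines}.

\smallskip
\textit{Step 2. Discarded directions.} Let $I_+=[0,\eta]$ and $I_-=[-\eta,0]$, and define
\[
A_\pm:=\big\{(\sigma,\theta)\in A:\ \gamma(\sigma)+\ell\theta\in\Omega\ \text{ for all }\ell\in I_\pm\big\}.
\]
By the definition of $A$ and Lemma~\ref{chords}, the complement of $A_+\cup A_-$ in $(0,R)\times\Sp^1$ has measure at most $CR\eta$. Its contribution to \eqref{planarest} is at most $CR^2\eta\sup\psi$.

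\smallskip
\textit{Step 3. Invariance of the measure.} For $(\sigma,\theta)\in A_\pm$ and $\ell\in I_\pm$, the phases $(\gamma(\sigma),\theta)$ and $(\gamma(\sigma)+\ell\theta,\theta)$ lie on the same chord. So one is regular exactly when the other is, and then
\[
Y_{k\eta+\ell}(\gamma(\sigma),\theta)=Y_{k\eta}(\gamma(\sigma)+\ell\theta,\theta),\qquad k\in\mathbb Z .
\]
We apply \eqref{lines} to $g=\psi\circ Y_{k\eta}$, extended by zero. By Lemma~\ref{Liouville}, $\iint g=2\pi\|\psi\|_{L^1}$. Hence
\[
\iint_{A_\pm}\int_{k\eta+I_\pm}\psi\big(Y_\ell(\gamma(\sigma),\theta)\big)\dd\ell\dd\sigma\dd\theta\le C_R\,\eta^{-2}\|\psi\|_{L^1}.
\]
For either sign, the intervals $k\eta+I_\pm$ with $0\le k\le\lceil R/\eta\rceil$ cover $[0,R]$. Summing over $k$ and over the two signs proves \eqref{planarest}.
\end{proof}

To pass to the cylinder, set $\VN:=\{v\in\R^3:\ |v|\le N,\ |\underline v|\ge1/N\}$.

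\begin{lemma}\label{cylinder}
Given $N,T,\e>0$, there is $C_{N,T,\e}$ with the following property. Let $\rho\ge0$ be a bounded Borel function on $\R\times U$ which vanishes outside $[0,T]\times U$. Then for all $t\in\R$, $x\in U$ and $v\in\VN$,
\[
J_\rho(t,x,v):=\int_0^T\!\int_0^T\!\int_{|u|\le N}\rho\big(t-s-\tau,\,X_{-\tau}(X_{-s}(x,v),u)\big)\dd u\dd\tau\dd s
\le\e\sup\rho+C_{N,T,\e}\|\rho\|_{L^1}.
\]
\end{lemma}

\begin{proof}
We may assume that $(x,v)$ is regular. After reversing $v$ and $u$, we may replace $X_{-s}$ and $X_{-\tau}$ by $X_s$ and $X_\tau$. Let $\kappa>0$ be small. The region $\tau\le\kappa$ contributes at most $C_{N,T}\,\kappa\sup\rho$.

In the region $\tau>\kappa$ write $\underline u=r\theta$, so that $\dd u=r\dd r\dd\theta\dd u_2$. Replace $(s,\tau,r,u_2)$ by
\[
\sigma=|\underline v|s,\qquad t'=t-s-\tau,\qquad\ell=r\tau,\qquad z=x_2+sv_2+\tau u_2\in\R .
\]
This substitution is triangular and injective, with Jacobian $|\underline v|\tau^2\ge\kappa^2/N$. Put $\gamma(\sigma)=Y_\sigma(\underline x,\underline v/|\underline v|)$. By \eqref{flow}, $\rho$ is now evaluated at time $t'$, planar position $Y_\ell(\gamma(\sigma),\theta)$ and axial position $z$. Here $0\le\sigma,\ell\le NT$, and $z$ stays in a fixed interval of length $4NT$. Integrating first in $t'$ and $z$, we bound the contribution of this region by $C_{N,T}\,\kappa^{-2}$ times the left side of \eqref{planarest}, with $R=NT$ and
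\[
\psi(y)=\int_\R\int_\T\rho(t',y,z)\dd z\dd t' .
\]
Since $\sup\psi\le TH\sup\rho$ and $\|\psi\|_{L^1}=\|\rho\|_{L^1}$, Proposition~\ref{planar} with $\eta=\kappa^3$ gives
\[
J_\rho\le C_{N,T}\big(\kappa\sup\rho+\kappa^{-11}\|\rho\|_{L^1}\big).
\]
It remains to choose $\kappa$ small.
\end{proof}

\subsection{Duhamel iteration}
We iterate three times. The extra iteration, compared with \cite{KL}, only serves to place the velocity $v$ of Lemma~\ref{cylinder} in $\VN$.

\begin{proposition}\label{DF}
There exist $T,C>0$ such that $\|S(T)f_0\|\le\frac12\|f_0\|+C\|f_0\|_2$ for all $f_0\in\cX$.
\end{proposition}

\begin{proof}
\textit{Step 1. Choice of $T$.} Let $f(t)=S(t)f_0$ and $(\cK g)(t):=\int_0^tG(s)Kg(t-s)\dd s$. From $f=Gf_0+\cK f$ we get
\[
f=(1+\cK+\cK^2)Gf_0+\cK^3f .
\]
At time $T$ the first term has norm at most $C(1+T)^2e^{-\nu_0T}\|f_0\|$. We fix $T$ so that this is at most $\frac16\|f_0\|$.

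\smallskip
\textit{Step 2. Choice of $N$.} Define $K_N$ and $\cK_N$ by restricting the kernel $\kk(v,u)$ to the set where $u\in\VN$ and $|u-v|\ge1/N$. Then $K_N\to K$ in the operator norm of $\cX$. Indeed, the second bound in \eqref{Grad} takes care of large $|v|$, uniformly in $N$. For bounded $|v|$ we use the Cauchy--Schwarz inequality: $\kk(v,\cdot)$ is bounded in $L^2$, and the $L^2$ norm of $1/w$ on the removed set tends to zero uniformly in $v$. In view of \eqref{growth}, we can fix $N$, independently of $f_0$, so that
\[
\|(\cK^3f-\cK_N^3f)(T)\|\le\tfrac16\|f_0\| .
\]

\textit{Step 3. The main term.} The first bound in \eqref{Grad} gives
\[
w(v)|\cK_Ng(t,x,v)|\le C_N\int_0^t\int_{\VN}\big|g(t-s,X_{-s}(x,v),u)\big|\dd u\dd s .
\]
Let $\rho(t,x):=\mathbf 1_{[0,T]}(t)\int_{\VN}|f(t,x,u)|\dd u$. Using the last inequality three times, we find
\[
w(v)|\cK_N^3f(T,x,v)|\le C_N^3\int_0^T\int_{\VN}J_\rho\big(T-s,X_{-s}(x,v),\tilde v\big)\dd\tilde v\dd s .
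\]
By \eqref{growth}, a suitable representative satisfies $\sup\rho\le C_{N,T}\|f_0\|$. Since $\|f(t)\|_2\le\|f_0\|_2$, we also have $\|\rho\|_{L^1}\le C_{N,T}\|f_0\|_2$. Lemma~\ref{cylinder} with $\e$ small now gives $\|\cK_N^3f(T)\|\le\frac16\|f_0\|+C\|f_0\|_2$.
\end{proof}

From now on $S_k:=S(kT)$. Since the $L^2$ norm does not increase, iterating Proposition~\ref{DF} yields
\begin{equation}\label{DFk}
\|S_kf\|\le2^{-k}\|f\|+C_*\|f\|_2,\qquad k\ge0,
\end{equation}
with $C_*$ independent of $k$. In particular, there is $M$ such that $\|S_kf\|\le M\|f\|$ for all $k$ and $f$.

\section{$L^2$ decay via compactness}

\begin{lemma}\label{compact}
If $\|f_n\|\le1$ for all $n$, then $(S_nf_n)$ has a subsequence which converges almost everywhere and in $L^2$.
\end{lemma}

\begin{proof}
The ball $\{\|g\|\le M\}$ is bounded, closed and convex in $L^2$, hence weakly compact. By a diagonal argument, we pass to a subsequence along which, for every $k$, $S_{n-k}f_n$ converges weakly to some $g_k$ in this ball.

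Fix $k$ and put $d_n=S_{n-k}f_n-g_k$, so that $d_n\rightharpoonup0$ and $\|d_n\|\le2M$. Choose representatives $\xi_n$ of $wS_kd_n$. By \eqref{DFk}, for all $(x,v)$ outside a single null set,
\begin{equation}\label{convex}
\Big|\sum_nc_n\xi_n(x,v)\Big|\le2^{1-k}M+C_*\Big\|\sum_nc_nd_n\Big\|_2
\end{equation}
for all finite convex combinations with rational coefficients. By continuity, \eqref{convex} then holds for all finite convex combinations.

Fix such a point $(x,v)$. The sequence $\xi_n(x,v)$ is bounded; suppose that it tends to $\xi$ along some further subsequence. By Mazur's lemma, every tail of that subsequence of $(d_n)$ has convex combinations of arbitrarily small $L^2$ norm. Hence \eqref{convex} gives $|\xi|\le2^{1-k}M$. We have shown that
\[
\limsup_n\,w\,|S_nf_n-S_kg_k|\le2^{1-k}M\qquad\text{a.e.}
\]
As $k$ is arbitrary, $S_nf_n$ is a Cauchy sequence at almost every point. It is dominated by $M/w\in L^2$, so it also converges in $L^2$.
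\end{proof}

\begin{lemma}\label{rigid}
If $g\in\cX$ and $\|S(t)g\|_2$ is constant for $t\ge0$, then $g\in\cN$.
\end{lemma}

\begin{proof}
\textit{Step 1. The interior.} Let $f(t)=S(t)g$. By \eqref{energy} and (b), $Lf=0$ almost everywhere. Thus $f(t)=g\circ\Phi_{-t}$, and $f=(a+b\cdot v+c|v|^2)\sqrt\mu$ with bounded functions $a,b,c$ on $(0,\infty)\times U$. Comparing powers of $v$ in $\p_tf+v\cdot\nabla_xf=0$, we obtain, in the sense of distributions,
\[
\p_ta=0,\qquad\p_tb+\nabla a=0,\qquad\p_ib_j+\p_jb_i+2\delta_{ij}\p_tc=0,\qquad\nabla c=0 .
\]
The first two equations give $\p_t^2b=0$. Since $b$ is bounded, $\p_tb=0$, and so $a$ is constant. The third equation now gives $\p_t^2c=0$, and so $c$ is constant as well. Hence $b$ has vanishing symmetric gradient on the connected set $\Omega\times\R$, which means that $b=m+\varpi\times x$. Periodicity in $x_2$ forces $\varpi\in\R e_2$.

\smallskip
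\textit{Step 2. The boundary.} We have found a function $\chi=(a+b(x)\cdot v+c|v|^2)\sqrt\mu$ such that $g\circ\Phi_{-t}=\chi$ for almost every $t>0$. Given $s$, use this at two times which differ by $s$. It follows that $\chi\circ\Phi_s=\chi$ almost everywhere, and then that $g=\chi$.

Along a trajectory, $\chi$ is constant between bounces, and it jumps by $-2(b\cdot\n)(V\cdot\n)\sqrt\mu$ at a bounce with incident velocity $V$. Taking all rational $s$, we see that almost every trajectory has no jump. Every open piece of $\p U$ is hit transversally by a set of trajectories of positive measure. Therefore $b\cdot\n=0$ on $\p U$, that is, $b\in\cB$.
\end{proof}

\begin{proposition}\label{L2}
The numbers $\alpha_n:=\sup\{\|S_nf\|_2:\ f\in\cX_0,\ \|f\|\le1\}$ tend to zero.
\end{proposition}

\begin{proof}
The sequence $(\alpha_n)$ is nonincreasing; let $\alpha$ be its limit. Choose $f_n\in\cX_0$ with $\|f_n\|\le1$ and $\|S_{2n}f_n\|_2\to\alpha$. By Lemma~\ref{compact}, a subsequence of $S_nf_n$ converges in $L^2$ to some $g\in\cX_0$. For $0\le t\le nT$ we have
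\[
\|S_{2n}f_n\|_2\le\|S(t)S_nf_n\|_2\le\alpha_n .
\]
In the limit, $\|S(t)g\|_2=\alpha$ for every $t\ge0$. Lemma~\ref{rigid} gives $g\in\cN\cap\cX_0=\{0\}$, and so $\alpha=0$.
\end{proof}

\section{Linear and nonlinear decay}

For $\lambda>0$ we write $\|f\|_*:=\sup_{t\ge0}e^{\lambda t}\|f(t)\|$.

\subsection{Linear $L^\infty$ decay}

\begin{proposition}\label{lindecay}
There exist $\lambda,C>0$ such that, if $f_0\in\cX_0$ and $h(t)\perp\cN$ for all $t$, the solution of \eqref{linear} satisfies
\[
\|f\|_*\le C\big(\|f_0\|+\|\nu^{-1}h\|_*\big).
\]
\end{proposition}

\begin{proof}
For $g\in\cX_0$, estimate \eqref{DFk} applied to $S_ng$ gives $\|S_{2n}g\|\le(2^{-n}M+C_*\alpha_n)\|g\|$. By Proposition~\ref{L2}, there is $T_1$ such that $S(T_1)$ has norm at most $\frac12$ on $\cX_0$. Define $\lambda$ by $e^{-\lambda T_1}=\frac34$.

By \eqref{energy}, $f(t)\in\cX_0$ for all $t$. On $[jT_1,(j+1)T_1]$, write $f$ as the sum of $S(t-jT_1)f(jT_1)$ and a solution with zero datum, and apply \eqref{growth} to the latter. With $B=e^{CT_1}\|\nu^{-1}h\|_*$, this gives
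\[
\|f((j+1)T_1)\|\le\tfrac12\|f(jT_1)\|+\big(\tfrac34\big)^jB .
\]
By induction, $\|f(jT_1)\|\le(\frac34)^j(\|f_0\|+4B)$. The intermediate times are covered by \eqref{growth}.
\end{proof}

\subsection{Nonlinear $L^\infty$ decay}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
\textit{Step 1. The limit state.} Let $\Pi$ be the orthogonal projection onto the finite-dimensional space $\cN$. The quantities \eqref{conserved} agree for $F_0$ and $\mu$ exactly when $\Pi f_0=0$, and in that case we take $f_\infty=0$.

In general, consider $E(\chi):=\sqrt\mu\,(e^{\chi/\sqrt\mu}-1)$ for $\chi\in\cN$. The function $\mu+\sqrt\mu E(\chi)=\mu e^{\chi/\sqrt\mu}$ is invariant under $\Phi_t$, and for small $\chi$ it is a Maxwellian in $v$. So $E(\chi)$ is a stationary solution of \eqref{perturbed}. Since $|\chi|/\sqrt\mu\le C\|\chi\|(1+|v|^2)$, the map $E$ is $C^1$ from a neighborhood of $0$ into $\cX$, with $E(0)=0$ and $E'(0)\chi=\chi$. The inverse function theorem, applied to $\Pi E$, provides $f_\infty=E(\chi)$ with
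\[
f_0-f_\infty\in\cX_0,\qquad\|f_\infty\|\le C\|f_0\| .
\]

\textit{Step 2. Existence and decay.} Given $g$ with $\|g\|_*<\infty$, let $\mathcal Tg$ be the solution of \eqref{linear} with datum $f_0-f_\infty$ and source
\[
h=\Gamma(f_\infty+g,f_\infty+g)-\Gamma(f_\infty,f_\infty).
\]
By (b), $h(t)\perp\cN$. Proposition~\ref{lindecay} and Lemma~\ref{gain} give
\[
\|\mathcal T0\|_*\le C_1\|f_0\|,\qquad
\|\mathcal Tg-\mathcal T\tilde g\|_*\le C_1\big(\|f_0\|+\|g\|_*+\|\tilde g\|_*\big)\|g-\tilde g\|_* .
\]
For small $\delta$, $\mathcal T$ is therefore a contraction of the ball $\{\|g\|_*\le2C_1\|f_0\|\}$. If $g$ is its fixed point, then $f=f_\infty+g$ solves \eqref{perturbed} and obeys the stated decay estimate. The conservation laws follow from \eqref{energy} and (b). Moreover $\|f(t)\|\le C\delta$, so after decreasing $\delta$ we have
\begin{equation}\label{loss}
\nu+\nu[f]\ge\nu/2 .
\end{equation}

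\textit{Step 3. Positivity.} The function $\zeta=F/\sqrt\mu=\sqrt\mu+f$ is bounded in $\cX$ and solves
\[
\big(\p_t+v\cdot\nabla_x+\nu+\nu[f]\big)\zeta=\Gamma_+(\zeta,\zeta)\ge-\Gamma_+(\zeta_-,|\zeta|)-\Gamma_+(|\zeta|,\zeta_-),
\]
where $\zeta_-=\max(-\zeta,0)$. We integrate along trajectories and use $\zeta(0)\ge0$, \eqref{loss} and Lemma~\ref{gain}. This gives $\|\zeta_-(t)\|\le C\int_0^t\|\zeta_-(s)\|\dd s$, so $\zeta_-=0$ by Gronwall's lemma.

\smallskip
\textit{Step 4. Uniqueness.} Let $\tilde f$ be another solution on $[0,t_0]$ with the same datum; it need not be small. The difference $d=f-\tilde f$ solves
\[
\big(\p_t+v\cdot\nabla_x+\nu+\nu[f]\big)d=Kd+\Gamma_+(f,d)+\Gamma_+(d,\tilde f)-\nu[d]\tilde f,\qquad d(0)=0 .
\]
Let $w'$ and $\|\cdot\|'$ be the weight and the norm with exponent $\beta-\frac12>2$. The constants below depend on $\sup_{t\le t_0}\|\tilde f(t)\|$. By \eqref{Grad} and Lemma~\ref{gain}, the first three terms on the right are bounded by $C\|d\|'/w'$. The last one is bounded by $C\nu\|d\|'/w\le C\nu^{1/2}\|d\|'/w'$. Using \eqref{loss} and $\nu^{1/2}e^{-\nu s/2}\le s^{-1/2}$, we arrive at
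\[
\|d(t)\|'\le C\int_0^t(t-s)^{-1/2}\|d(s)\|'\dd s .
\]
Choose $\tau>0$ with $2C\sqrt\tau<1$. Then $d$ vanishes on $[0,\tau]$, next on $[\tau,2\tau]$, and so on up to time $t_0$.
\end{proof}

\section{Appendix: Example of a drifting Maxwellian}

We show that the axial momentum cannot be left out of the hypotheses for \eqref{decay}. For small $a\ne0$, let
\[
\mu_a(v)=\vartheta^{-3/2}\exp\Big(-\frac{|v-ae_2|^2}{2\vartheta}\Big),\qquad\vartheta=1-\frac{a^2}{3}.
\]
Since $\n\cdot e_2=0$, this is a positive stationary solution of \eqref{Boltzmann}--\eqref{specular} in every periodic cylinder. It has the mass of $\mu$. It also has the energy of $\mu$, because $3\vartheta+a^2=3$.

Suppose that $U$ is axis-symmetric in the sense of \cite{KL}, that is, $\{(x-x_0)\times\varpi\}\cdot\n=0$ on $\p U$ for some $x_0$ and $\varpi\ne0$. Differentiating in $x_2$ gives $(e_2\times\varpi)\cdot\n=0$ on $\p U$, whence $\varpi\in\R e_2$. So this notion agrees with ours. The angular momentum of $\mu_a$ then vanishes, because $\{(x-x_0)\times\varpi\}\cdot e_2=0$.

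Finally, $f_0=(\mu_a-\mu)/\sqrt\mu$ satisfies $\|wf_0\|_\infty\to0$ as $a\to0$. Thus $f_0$ is arbitrarily small and has normalized mass, energy and angular momentum, but the solution $f(t)=f_0$ does not decay.

\end{document}
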